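\documentclass[12pt]{article}

\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{question}{Question}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Dil}{Dil}
\DeclareMathOperator{\inter}{int}

\title{A Generalized Isoperimetric Inequality via\\ Optimal Transport}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $U\subset\R^n$, $n\ge4$, be a smooth bounded domain diffeomorphic to a ball. Portnoy showed that the round ball of radius $\vol(\partial U)^{1/(n-1)}$ maps to $U$ with degree 1 and with $(n-1)$-dilation bounded in terms of $n$. We give a simpler proof, in which $U$ is never cut into pieces.

A sum of Brenier maps, one for each coordinate projection of $U$, embeds all of $U$ in a ball of the right size. We then join its boundary to the outer sphere by vertical tubes, and one more Brenier map makes room for them.
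\end{abstract}

\section{Introduction}

By the isoperimetric inequality, a smooth bounded open set $U\subset\R^n$ has at most a constant times the volume of a round ball of radius $\vol(\partial U)^{1/(n-1)}$. A theorem of Portnoy realizes this comparison by a map that also controls the areas of hypersurfaces. The purpose of this paper is to give a simpler proof of that theorem.

Throughout, $d=n-1$, the closed ball of radius $r$ about the origin is $B_r$, and $x\lesssim_n y$ stands for $x\le C(n)y$. Simply connected spaces are understood to be connected, and PL means piecewise linear.

\begin{definition}
For a linear map $M$, let $|\Lambda^kM|$ be the product of its $k$ largest singular values. This quantity is submultiplicative. The \textbf{$k$-dilation} of a Lipschitz map $F$ is
$$\Dil_k(F)=\operatorname{ess\,sup}|\Lambda^kDF|.$$
\end{definition}

\begin{theorem}[{\cite[Theorem 3]{P}}]\label{main}
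Suppose $n\ge4$ and $U\subset\R^n$ is a smooth bounded open set diffeomorphic to a ball. Put $R=\vol(\partial U)^{1/(n-1)}$. Then some Lipschitz map
$$F:(B_R,\partial B_R)\to(\overline U,\partial U)$$
has degree 1 on the boundary and satisfies $\Dil_{n-1}(F)\lesssim_n1$.
\end{theorem}

The proof in \cite{P} constructs a thick embedding of a fine grid in $U$ into a ball. It partitions $U$, by induction on volume, into pieces lying in good balls, and packs these balls together. The severed edges are led out of each ball using the max-flow min-cut theorem and a covering argument, and are reconnected using the Kolmogorov--Barzdin theorem \cite{KB}. Finally the graph is thickened. In place of these steps we make two applications of the following lemma, which is a smoothed form of Brenier's theorem.

\begin{lemma}\label{transport}
Let $m:\R^d\to[0,\infty)$ be upper semicontinuous with compact support, and suppose $\int m\le r^d$ for some $r>0$. Then there is a smooth convex function $\phi:\R^d\to\R$ such that, everywhere,
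$$|\nabla\phi|\lesssim_d r\qquad\text{and}\qquad\det D^2\phi\ge m.$$
\end{lemma}

The first application puts all of $U$ inside a ball of the right size.

\begin{lemma}\label{embed}
Let $U\subset\R^n$ be a smooth bounded open set and $R=\vol(\partial U)^{1/d}$. There are a smooth open set $V\subset B_{C(n)R}$ and an orientation preserving diffeomorphism $f:\overline V\to\overline U$ with $\Dil_d(f)\le n$.
\end{lemma}

The inverse of $f$ is the gradient of $\sum_i\phi_i\circ\pi_i$. Here $\pi_i:\R^n\to\R^d$ forgets the $i$th coordinate, and $\nabla\phi_i$ carries $\pi_i(U)$ into a ball without decreasing volume. For example, if $U$ is an ellipsoid with axes $(\lambda,1,\dots,1)$ and $\lambda\ge1$, each $\nabla\phi_i$ can be taken linear. Then $V$ is an ellipsoid with all axes comparable to $\lambda^{1/d}$, and up to constants $f$ is the linear map given for this example in \cite{P}.

Here is how we get from Lemma \ref{embed} to Theorem \ref{main}. A standard map squeezes everything outside a neighborhood of a fine grid into an $(n-2)$-dimensional set, so the $d$-dilation only has to be controlled near the grid. Wherever the grid leaves $V$ we attach a tube, which runs straight up through the gaps in the grid. Many tubes may share a gap, and then they are too thin. The second application of Lemma \ref{transport} stretches the horizontal directions until every tube is wide enough. The map is completed using a purely topological lemma.

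\begin{definition}
Let $D\subset\R^n$ be a $d$-dimensional cube. A \textbf{tube} with \textbf{root} $D$ is the image $T$ of a given PL embedding $\tau:D\times[0,1]\to\R^n$ with $\tau(x,0)=x$. Its \textbf{tip} is $\tau(D\times\{1\})$, its \textbf{core} is the arc traced by the center of $D$, and its \textbf{projection} $T\to D$ sends $\tau(x,s)$ to $x$.
\end{definition}

\begin{lemma}\label{retract}
Let $n\ge4$, let $Q\subset\R^n$ be a closed cube, and let $W\subset K\subset\inter Q$ be compact polyhedra. Let $T_j\subset Q$ be finitely many disjoint tubes with roots $D_j$. Assume that:
\begin{enumerate}
\item[(a)] $K$ is contractible, and $\partial K$ and $\inter Q\setminus W$ are simply connected;
\item[(b)] $W\cap\partial K=\bigcup_jD_j$, $T_j\cap W=D_j$, and $T_j\cap\partial Q$ is the tip of $T_j$;
\item[(c)] near $D_j$, the set $K$ is a half-space and $T_j\setminus D_j$ lies outside it.
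\end{enumerate}
Then there is a PL map $\rho:(Q,\partial Q)\to(K,\partial K)$ which is the identity on $W$, is the projection on each $T_j$, and sends all other points into $\overline{K\setminus W}$.
\end{lemma}

Note that the tubes are allowed to pass through $K\setminus W$. This lemma is the reason for the restriction $n\ge4$, which is necessary by \cite[Theorem 4]{P}.

Several of the ideas come from earlier work. Controlling the map only near a grid whose loose ends are led to the boundary, and unknotting in dimension at least 4, are the strategy of \cite{P}, which builds on Guth \cite[Section 11]{GC}. The squeeze map is the one used there. Proving isoperimetric inequalities by transport goes back to Knothe and Gromov, and the use of Brenier maps in such arguments to McCann \cite{Mc}; see \cite[Chapter 6]{V}. The map $\nabla\sum_i\phi_i\circ\pi_i$ appears in Barthe's proof of the Brascamp--Lieb inequality and its reverse \cite{Ba}, where its full Jacobian is estimated. What we add is the estimate of its action on hyperplanes, and the use of a second Brenier map in place of a flow.

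Lemma \ref{embed} leaves us with a question. A positive solution to Guth's sponge problem \cite{GW} would answer it affirmatively.

\begin{question}
Does Lemma \ref{embed} remain true with $R=\vol(U)^{1/n}$?
\end{question}

Section \ref{s:main} proves Lemma \ref{embed} and Theorem \ref{main}. Lemma \ref{transport} is proved in Section \ref{s:transport}, and Lemma \ref{retract} in Section \ref{s:retract}.

\section{Proof of Theorem \ref{main}}\label{s:main}

\begin{proof}[Proof of Lemma \ref{embed}]
A line that meets $\overline U$ also meets $\partial U$, so the compact set $\pi_i(\overline U)$ has volume at most $R^d$. Apply Lemma \ref{transport} to its indicator function to get $\phi_i$, and put
$$g=\nabla\sum_{i=1}^n\phi_i\circ\pi_i,\qquad\text{so that}\qquad Dg(x)=\sum_{i=1}^n\pi_i^T\,D^2\phi_i(\pi_ix)\,\pi_i .$$
Then $|g|\lesssim_nR$, and each term of the last sum is positive semidefinite.

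Fix $x\in\overline U$. Let $v$ be a unit eigenvector for the largest eigenvalue of $Dg(x)$, and let $\iota:\R^d\to v^\perp$ be a linear isometry. Then $|\det(\pi_i\iota)|=|v_i|$. Choose $i$ with $v_i^2\ge1/n$ and discard the other terms of the sum. This gives
$$\det\big(\iota^TDg(x)\,\iota\big)\ge v_i^2\det D^2\phi_i(\pi_ix)\ge1/n.$$
The left side is the product of the $d$ smallest eigenvalues of $Dg(x)$. Hence $Dg(x)$ is positive definite and $|\Lambda^dDg(x)^{-1}|\le n$.

Since $Dg$ is positive semidefinite everywhere, integrating along a segment gives $(g(y)-g(x))\cdot(y-x)>0$ for all $y\ne x$. So $g$ embeds $\overline U$, and we take $V=g(U)$ and $f=g^{-1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We use only that $\overline U$ is contractible and $\partial U$ is simply connected. Both facts follow from the hypothesis by taking a collar of $\partial U$, since an open $n$-ball is simply connected at infinity. It is enough to construct $F$ on a ball of radius $R'\lesssim_nR$, because rescaling the domain then multiplies $\Dil_d$ by $(R'/R)^d$. Take $f:\overline V\to\overline U$ from Lemma \ref{embed}.

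\medskip\noindent\textbf{Step 1: Collapsing a collar.}
Let $u$ be the signed distance to $\partial V$, negative in $V$. For small $\delta>0$, sliding points along normal lines gives a smooth map $P:\{u<\delta\}\to\overline V$ with $|DP|\le3$ which
\begin{itemize}
\item is the nearest point projection to $\partial V$ on $\{|u|<\delta\}$;
\item is the identity on $\{u\le-3\delta\}$, and sends all other points into $\{u\ge-3\delta\}$.
\end{itemize}
We take $\delta$ small enough that $\{u<-3\delta\}$ is not empty. Put
$$\tilde f=f\circ P,\qquad J=|\Lambda^dD\tilde f|\lesssim_n1 .$$
On $\{|u|<\delta\}$ the map $\tilde f$ takes values in $\partial U$, and $J$ is continuous and positive. On $\partial V$, the function $J$ is the Jacobian of $f:\partial V\to\partial U$. Therefore $\int_{\partial V}J=R^d$.

\medskip\noindent\textbf{Step 2: Choosing a grid.}
Consider a cubical grid of small side $\omega$ with no vertex on $\partial V$. Call an edge $e$ a \emph{boundary edge} if exactly one of its endpoints is in $V$. Let $\sigma_e$ be the $d$-cube of side $\omega$, with sides parallel to the axes, which is centered at the midpoint of $e$ and perpendicular to $e$. Give each boundary edge the weight $w_e=\max_{\sigma_e}J>0$.

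The $n$-cube of side $\omega$ centered at the inner endpoint of $e$ contains $\sigma_e$ and lies in $\{|u|\le n\omega\}$. If $\omega$ is small, then $w_e\le2J$ on this cube, by uniform continuity. Each cube serves at most $2n$ edges, so for small $\omega$,
\begin{equation}\label{weights}
\omega^d\sum_ew_e\le\frac{4n}{\omega}\int_{\{|u|\le n\omega\}}J\lesssim_nR^d .
\end{equation}

Let $L$ be the function that equals $u$ at the vertices and is linear on each simplex of the standard triangulation of the grid cubes. Then $|L-u|\le\sqrt n\,\omega$, and $\nabla L\to\nabla u$ uniformly on $\{|u|\le\delta\}$ as $\omega\to0$. So for small $\omega$, the function $L$ increases strictly along each normal segment of this collar, and $\{L=0\}$ is a graph over $\partial V$. It follows that $(\{L\le0\},\{L=0\})$ is homeomorphic to $(\overline V,\partial V)$.

Fix such an $\omega$, small enough that also $\omega<R$, $10n\omega<\delta$, and some vertex $z_0$ has $u(z_0)<-3\delta$. Scaling $U$ and $V$ by the same factor does not change dilations. So from now on the vertex set is $\Z^n$, $\omega=1$, and $R>1$. Fix a cube $Q$ of side $\lesssim_nR$, centered at the origin and parallel to the axes, which contains the $10n$-neighborhood of $V$.

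\medskip\noindent\textbf{Step 3: The squeeze map and the polyhedron $K$.}
The \emph{beam} around an edge $e$ is $e+[-\frac18,\frac18]^n$. Let $A$ be the union of all beams. It consists of the points with at least $n-1$ coordinates within $\frac18$ of an integer. We define two PL maps of $\R^n$, each of which applies one continuous function to every coordinate. For each $k\in\Z$:
\begin{itemize}
\item $\Phi$ stretches $[k-\frac18,k+\frac18]$ linearly onto $[k-\frac12,k+\frac12]$, and is constant between these intervals;
\item $\Psi$ collapses $[k-\frac14,k+\frac14]$ to $k$, and is linear between these intervals.
\end{itemize}
The squeeze map $\Phi$ is $4$-Lipschitz. It sends $\overline{\R^n\setminus A}$ into the $(n-2)$-dimensional set $Y$ of points with at least two coordinates in $\frac12+\Z$.

The role of $\Psi$ is to replace $\overline V$ by a polyhedron whose boundary cuts the beams squarely. Put
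$$K=\{L\circ\Psi\le0\},\qquad W=K\cap A.$$
As $L$ vanishes at no vertex, $\partial K=\{L\circ\Psi=0\}$. A PL surjection between compact polyhedra with contractible fibers is a homotopy equivalence \cite{S}, and the fibers of $\Psi$ are boxes. So by Step 2, $K$ is contractible and $\partial K$ is simply connected. Each of $\Phi$ and $\Psi$ moves points by at most $\sqrt n/2$, so $|u\circ\Phi-L\circ\Psi|\le2\sqrt n<\delta$. Thus we have a map of pairs
$$\tilde f\circ\Phi:(K,\partial K)\to(\overline U,\partial U).$$

On the cube $Q_z=z+[-\frac14,\frac14]^n$ around a vertex $z$, the function $L\circ\Psi$ is the constant $u(z)$. On $e+[-\frac14,\frac14]^n$ it depends only on the coordinate along $e$, and it is linear between the cubes at the two ends. So $\partial K\cap A$ consists of one flat cross-section $D_e$ of the beam of each boundary edge $e$. Near $D_e$ the set $K$ is a half-space, and $\Phi$ maps $D_e$ onto $\sigma_e$ by a similarity of ratio 4.

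We also see that $W$ is a regular neighborhood of the finite graph formed by the vertices in $V$ and the edges between them. Its complement in $\inter Q$ is homeomorphic to the complement of that graph, which is simply connected by general position, since $n\ge4$.

\medskip\noindent\textbf{Step 4: The tubes.}
We regard $x_n$ as height. Choose $2n$ disjoint closed intervals of a common length $\epsilon=\epsilon(n)$ in $(-\frac14,\frac14)$. For each of them, call the box
$$\{\tfrac14\}\times[\tfrac16,\tfrac15]^{n-2}\times(\text{the interval})\subset\partial Q_0$$
a \emph{port}. The ports are disjoint from the $2n$ cross-sections in which the beams meet $\partial Q_0$. By thickening disjoint arcs, fix once and for all $2n$ disjoint tubes in $Q_0$ which join these cross-sections to the ports and meet $\partial Q_0$ only in their ends. Translate this model to every $Q_z$.

Let $e$ be a boundary edge and $z$ its endpoint outside $V$. The tube $T_e$ starts at $D_e$, runs straight along the beam to $Q_z$, and follows the model tube to a port. So far the tubes are disjoint and meet $K$ only in their roots. Their projections $p_e$ satisfy $|Dp_e|\lesssim_n1$, because the model depends only on $n$.

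We now continue the tubes upward, one column at a time. For $c\in\Z^d$, consider the boundary edges whose outer endpoint lies in $\{c\}\times\Z$, and let $m_c$ be their total weight. Give them disjoint closed intervals
$$I_e\subset(c_1+\tfrac14,\,c_1+\tfrac12),\qquad |I_e|=\frac{w_e}{8m_c},$$
ordered so that a lower port gets an interval further to the right. Suppose the port of $e$ occupies the heights $[t,t+\epsilon]$. For $0\le\theta\le1$, move each point of the port at height $t+\theta\epsilon$ in the $x_1$ direction until $x_1=\max I_e-\theta|I_e|$, and then straight up to the top of $Q$. These broken lines sweep out an L-shaped piece which completes $T_e$, and $p_e$ is constant along each of them. We call the union of the vertical segments the \emph{vertical arm} of $T_e$.

Outside the vertical arm we still have $|Dp_e|\lesssim_n1$. On the vertical arm, $p_e$ depends only on $(x_1,\dots,x_d)\in c+[0,\frac12]^d$, and as a function of these variables its Jacobian is
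\begin{equation}\label{arm}
\lesssim_n\frac{\epsilon}{|I_e|}\lesssim_n\frac{m_c}{w_e}.
\end{equation}

The L-shaped pieces in one column are nested, hence disjoint, and those in different columns lie over disjoint cubes $c+[0,\frac12]^d$. They meet the cubes $Q_z$ only in their own ports. They miss $A$, because $x_2$ and $x_3$ stay at distance at least $\frac16$ from $\Z$. So the tubes are disjoint and $T_e\cap W=D_e$, and all hypotheses of Lemma \ref{retract} hold.

Let $\rho$ be the map given by that lemma. Extend it to $\R^n$ by first taking the nearest point of $Q$, and accordingly prolong the vertical arms to infinity. The extended map sends $\R^n\setminus\inter Q$ to $\partial K$.

\medskip\noindent\textbf{Step 5: Making room for the tubes.}
Let $m$ be the function on $\R^d$ which equals $m_c$ on each cube $c+[0,\frac12]^d$ and vanishes elsewhere. By \eqref{weights}, $\int m\lesssim_nR^d$. Take $\phi$ from Lemma \ref{transport} and put $G(y)=y+\nabla\phi(y)$. Since $DG=\mathrm{Id}+D^2\phi$, the map $G$ is an orientation preserving diffeomorphism of $\R^d$ with
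$$|DG^{-1}|\le1,\qquad\det DG\ge m,\qquad|G(y)-y|\lesssim_nR .$$
Let $q(y,t)=(G^{-1}(y),t)$. Choose $R'\lesssim_nR$ with $q^{-1}(Q)\subset\inter B_{R'}$, and define
$$F=\tilde f\circ\Phi\circ\rho\circ q:(B_{R'},\partial B_{R'})\to(\overline U,\partial U).$$
This map is Lipschitz and piecewise smooth. The point $f(z_0)$ has the single preimage $q^{-1}(z_0)$, and each of the four factors is an orientation preserving local diffeomorphism at the relevant point. So $F$ has degree 1 as a map of pairs, and hence on the boundary.

It remains to bound $|\Lambda^dDF(x)|$ for almost every $x$. There are three cases.

\smallskip\noindent\textbf{Case 1:} $q(x)$ is in neither $W$ nor a tube. Near $q(x)$, the map $\rho$ takes values in $\overline{K\setminus W}\subset\overline{\R^n\setminus A}$, so $\Phi\circ\rho$ takes values in $Y$. Thus $DF(x)$ has rank at most $n-2$, and $|\Lambda^dDF(x)|=0$.

\smallskip\noindent\textbf{Case 2:} $q(x)$ is in $W$, or in a tube but not in its vertical arm. Here $|Dq|\le1$, $|D\rho|\lesssim_n1$, $|D\Phi|\le4$ and $J\lesssim_n1$. So $|\Lambda^dDF(x)|\lesssim_n1$.

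\smallskip\noindent\textbf{Case 3:} $q(x)$ is in the vertical arm of $T_e$, in column $c$. Near $x$, the map $F$ forgets the height and then applies $G^{-1}$, $p_e$, $\Phi:D_e\to\sigma_e$ and $\tilde f|_{\sigma_e}$ in turn. We multiply their $d$-dimensional Jacobians, using \eqref{arm} and the definition of $w_e$:
\[
|\Lambda^dDF(x)|\lesssim_n\frac1{m_c}\cdot\frac{m_c}{w_e}\cdot4^d\cdot w_e=4^d.\qedhere
\]
\end{proof}

\section{Optimal Transport. Proof of Lemma \ref{transport}}\label{s:transport}

The distributional Hessian of a convex function $\phi_0$ is a measure with values in the positive semidefinite matrices. Let $D^2_{ac}\phi_0$ be the density of its absolutely continuous part. We use the following theorem of Brenier \cite{Br} and McCann \cite{Mc}; see \cite[Theorems 2.12 and 4.8]{V}. It is the same input as in the usual transport proof of the classical isoperimetric inequality.

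\begin{theorem}\label{brenier}
Let $\mu\ge0$ be a bounded measurable function on $\R^d$ with compact support, and let $s>0$ satisfy $\vol(B_s)=\int\mu$, where $B_s\subset\R^d$. There is a convex $s$-Lipschitz function $\phi_0:\R^d\to\R$ whose gradient pushes $\mu(y)\,dy$ forward to Lebesgue measure on $B_s$. It satisfies $\det D^2_{ac}\phi_0=\mu$ almost everywhere on $\{\mu>0\}$.
\end{theorem}

\begin{proof}[Proof of Lemma \ref{transport}]
We may assume that $m$ is not identically zero. Put $\mu(y)=\max_{|y'-y|\le a}m(y')$. By upper semicontinuity, $\mu$ decreases to $m$ as $a\to0$. So we can fix $a>0$ with $0<\int\mu\le2r^d$. Take $\phi_0$ from Theorem \ref{brenier}, and let $\phi=\eta*\phi_0$, where $\eta$ is a smooth probability density supported in $B_a$.

Then $\phi$ is smooth and convex, $|\nabla\phi|\le s\lesssim_dr$, and $D^2\phi\ge\eta*D^2_{ac}\phi_0$. The function $\det^{1/d}$ is increasing and concave on positive semidefinite matrices. By Jensen's inequality,
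$$(\det D^2\phi)^{1/d}\ge\eta*(\det D^2_{ac}\phi_0)^{1/d}\ge\eta*\mu^{1/d}\ge m^{1/d}.$$
The last inequality holds because $\mu\ge m(y)$ on the ball of radius $a$ about $y$.
\end{proof}

\section{Proof of Lemma \ref{retract}}\label{s:retract}

We need three standard facts.
\begin{enumerate}
\item \emph{Unknotting} \cite[Chapter 5]{RS}. Let $\Omega\subset\R^n$ be open, $n\ge4$. If two proper PL embeddings of a finite union of open arcs in $\Omega$ are joined by a compactly supported homotopy, then a compactly supported PL homeomorphism of $\Omega$ carries one to the other. (The homotopy breaks into moves across triangles. In general position these miss the rest of the arcs, because $2+1<n$.)
\item \emph{Extension} \cite[Corollary 4.73]{H}. Let $(E,E_0)$ be a pair of compact polyhedra whose relative cohomology vanishes for all coefficient groups. Then every map from $E_0$ to a simply connected polyhedron extends over $E$.
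\item \emph{Approximation} \cite{Z}. A map of compact polyhedra which is PL on a subpolyhedron is homotopic, relative to it, to a PL map.
\end{enumerate}

\begin{proof}[Proof of Lemma \ref{retract}]
Suppose first that the tubes meet $K$ only in their roots. Put
$$X=K\cup\bigcup_jT_j,\qquad E=\overline{Q\setminus X},\qquad S=\partial K\setminus\bigcup_j\inter D_j,$$
where $\inter D_j$ is the relative interior. By (b) and (c), $S\subset\overline{K\setminus W}$. We get $\partial K$ from $S$ by attaching cells of dimension $d\ge3$, so $S$ is simply connected.

Let $p:X\to K$ be the identity on $K$ and the projection on each tube. It is a homotopy equivalence, so $X$ is contractible. The set $E_0=E\cap X$ consists of $S$ and the side walls of the tubes, so $p(E_0)\subset S$. By excision, $H^*(E,E_0)=H^*(Q,X)=0$ for all coefficient groups. Hence $p|_{E_0}$ extends to a PL map $E\to S$. Let $\rho$ be this map on $E$, and $p$ on $X$. Since $\partial Q\subset E\cup\bigcup_jT_j$, we have $\rho(\partial Q)\subset\partial K$. The other properties hold by construction.

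In general, it suffices to find a PL homeomorphism $h$ of $Q$, compactly supported in $\Omega=\inter Q\setminus W$, with $h(T_j)\cap K=D_j$ for all $j$. For then the first case gives a map $\rho_0$ for the tubes $h(T_j)$, and $\rho=\rho_0\circ h$ is as required.

By Alexander duality, $\inter Q\setminus K$ is connected. Using (c) and general position, choose disjoint PL arcs $\gamma_j$ with interiors in $\inter Q\setminus K$, each agreeing with the core of $T_j$ near both ends. Since $\Omega$ is simply connected, unknotting gives a PL homeomorphism $h_1$, compactly supported in $\Omega$, which carries the cores to the $\gamma_j$.

The relatively open set $O=h_1^{-1}(Q\setminus K)$ contains the core of $T_j$, except for its first point. It also contains all points of $T_j\setminus D_j$ close to the root or the tip. So shrinking the middle part of each tube radially toward its core moves $T_j\setminus D_j$ into $O$. Using an outer collar of the side walls, we extend this shrinking to a PL homeomorphism $h_2$ compactly supported in $\Omega$. Then $h=h_1\circ h_2$ is the homeomorphism we need.
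\end{proof}

\begin{thebibliography}{99}

\bibitem{Ba} F. Barthe, \emph{On a reverse form of the Brascamp--Lieb inequality}, Invent. Math. 134 (1998), 335--361.

\bibitem{Br} Y. Brenier, \emph{Polar factorization and monotone rearrangement of vector-valued functions}, Comm. Pure Appl. Math. 44 (1991), 375--417.

\bibitem{GW} L. Guth, \emph{The width-volume inequality}, Geom. Funct. Anal. 17 (2007), 1139--1179.

\bibitem{GC} L. Guth, \emph{Contraction of areas vs. topology of mappings}, Geom. Funct. Anal. 23 (2013), 1804--1902.

\bibitem{H} A. Hatcher, \emph{Algebraic Topology}, Cambridge University Press, 2002.

\bibitem{KB} A. N. Kolmogorov and Ya. M. Barzdin, \emph{On the realization of networks in three-dimensional space}, in Selected Works of A. N. Kolmogorov, Vol. III, Kluwer, 1993, 194--202.

\bibitem{Mc} R. J. McCann, \emph{A convexity principle for interacting gases}, Adv. Math. 128 (1997), 153--179.

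\bibitem{P} E. Portnoy, \emph{A generalized isoperimetric inequality via thick embeddings of graphs}, arXiv:2211.09900 (2022).

\bibitem{RS} C. P. Rourke and B. J. Sanderson, \emph{Introduction to Piecewise-Linear Topology}, Springer, 1972.

\bibitem{S} S. Smale, \emph{A Vietoris mapping theorem for homotopy}, Proc. Amer. Math. Soc. 8 (1957), 604--610.

\bibitem{V} C. Villani, \emph{Topics in Optimal Transportation}, Graduate Studies in Mathematics 58, American Mathematical Society, 2003.

\bibitem{Z} E. C. Zeeman, \emph{Relative simplicial approximation}, Proc. Cambridge Philos. Soc. 60 (1964), 39--43.

\end{thebibliography}

\end{document}
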